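\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\Looq}{\ensuremath{L_{\omega_1,\omega}(Q)}}
\newcommand{\IIf}{\ensuremath{\mathrm{II}_{\mathrm{fin}}}}
\newcommand{\subs}{\subseteq}
\newcommand{\minus}{\smallsetminus}
\newcommand{\rest}{{\upharpoonright}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On Quasiminimal Classes and Their Finite-Dimensional Models}
\author{Claude}
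\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zilber's categoricity theorem is proved with homogeneity over closed sets
replaced by a weaker, finite-dimensional axiom, which is shown to be
necessary. It follows that a quasiminimal class with models of every finite
dimension extends uniquely to an uncountably categorical class. When the axiom
fails, there are $2^{2^{\aleph_0}}$ models of size continuum.
\end{abstract}

Zilber's theorem on quasiminimal excellent classes \cite{Zilber} is the usual
way to show that a structure such as a pseudo-exponential field is determined
by its axioms and its cardinality. Kirby \cite{Kirby} showed that the theorem
needs no definability assumption, and that the whole class can be recovered
from its model of dimension $\aleph_0$. Bays, Hart, Hyttinen, Kes\"al\"a and
Kirby \cite{BHHKK} then removed the excellence axiom (see also
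\cite{Haykazyan}), and Vasey \cite{Vasey} removed exchange. In each of these
versions, large models are obtained from an infinite-dimensional model which is
assumed to be homogeneous over all its countable closed subsets. Kirby asked
whether models of every finite dimension are enough
\cite[section~6, question~3]{Kirby}. This is left open in \cite{BHHKK}, whose
method depends on infinite dimension.

Here that assumption is replaced by the exact condition for categoricity. We
assume homogeneity and uniqueness of the generic type only over finite sets,
and consider the following axiom E: \emph{every type realised over a
finite-dimensional closed set has two independent realisations}. Write
$\cont=2^{\aleph_0}$. There are three main results, all in ZFC.
\begin{itemize}
\item The class is uncountably categorical if and only if exchange and E hold
  (theorem~\ref{categoricity} and corollary~\ref{morley}).
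\item A class which has models of every finite dimension, and satisfies the
  pregeometry axioms and the finite-dimensional cases of the homogeneity
  axioms, extends uniquely to a class satisfying these axioms in full and
  having exactly one model of each dimension (theorem~\ref{finite}).
\item If exchange holds and E fails, there are models of every infinite
  cardinality $\lambda\le\cont$, and there are $2^\lambda$ of them if also
  $2^\lambda>\cont$ (theorem~\ref{spectrum}). With or without exchange,
  categoricity in the continuum implies categoricity in all uncountable
  cardinals.
\end{itemize}
The second result answers Kirby's question positively when excellence is
understood as in \cite{BHHKK}, that is, for the crowns which occur in the
categoricity proof. The question as literally put asks for excellence over all
crowns, and then the answer is negative (example~\ref{crowns}). Further
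examples show that no fixed finite dimension suffices in either of the first
two results, and that the condition $2^\lambda>\cont$ cannot be dropped from
the third.

The main new step is lemma~\ref{pairs}, which does the work of compactness.
After it, the uniqueness of large models is reduced to the theorem of
\cite{BHHKK}. Several other ingredients are borrowed. The construction in
section~\ref{existence section} adapts one of Baldwin and Laskowski \cite{BL},
example~\ref{martin} adapts one of Shelah \cite{Sh88}, and the last two
examples use Hrushovski's amalgamation method \cite{Hrushovski}. The closest
precedents for the converse direction concern $L_{\omega_1,\omega}$. They are
Shelah's categoricity transfer under $2^{\aleph_n}<2^{\aleph_{n+1}}$
\cite{Sh87}, the counting of types over closures of finite sets by Laskowski
and Shelah \cite{LS}, and the theorem of Baldwin, Laskowski and Shelah
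\cite{BLS} that an $\aleph_1$-categorical atomic class with a model of size
$\cont^+$ is $\omega$-stable.

\section{The Definitions}

The language $L$ is countable and $\tp$ means quantifier-free type. Tuples are
finite, juxtaposition denotes union, and a partial embedding is a partial map
preserving types. We allow the empty structure.

We first recall the axioms of \cite{Kirby}. They concern a class $\Cat$ of
$L$-structures, each with an operator $\cl$ on its subsets. We always take
$\Cat$ to be closed under isomorphism and its members to satisfy the same
quantifier-free sentences. An embedding is \emph{closed} if its image is
closed.
\begin{description}
\item[I.] Each $\cl$ is a pregeometry in which finite sets have countable
  closure. Closed subsets of members are members. Partial embeddings between
  members preserve the relation $y\in\cl(X)$.
\item[II.] Let $H,H'\in\Cat$, and let $g:G\to G'$ be the empty map or an
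  isomorphism between countable closed subsets of $H$ and $H'$.
  \begin{description}
  \item[II.1.] If $x\in H\minus\cl(G)$ and $x'\in H'\minus\cl(G')$, then
    $g\cup\{(x,x')\}$ is a partial embedding.
  \item[II.2.] If $X$ is finite and $y\in\cl(GX)$, then every partial embedding
    into $H'$ with domain $GX$ which extends $g$ can be extended to $y$.
  \end{description}
\item[III.] Let $C$ be a countable \emph{crown}, that is, a set
  $\cl(B_1)\cup\dots\cup\cl(B_r)$ with $\bigcup B_i$ independent. Let $g$ be a
  partial embedding on $C$ taking closed sets to closed sets, and let $a$ be a
  tuple from $\cl(C)$. Then there is a finite $C_0\subs C$ such that
  $g\cup\{a\mapsto a'\}$ is a partial embedding whenever
  $g\rest C_0\cup\{a\mapsto a'\}$ is.
\item[IV.] $\Cat$ is closed under unions of chains of closed embeddings and has
  an infinite-dimensional member.
\end{description}
A \emph{quasiminimal excellent class} is one satisfying I, II and III. We write
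\IIf\ for axiom II restricted to the case where $G$ is empty or
finite-dimensional.

Our basic setting keeps only what these axioms say about finite sets.

\begin{defn}
A \emph{quasiminimal closure structure} is an $L$-structure $M$ with a closure
operator $\cl$ of finite character, such that the following hold whenever
$b,b'$ are tuples of the same type.
\begin{description}
\item[F1.] $\cl(b)$ is countable and is not all of $M$.
\item[F2.] If $\tp(bx)=\tp(b'x')$ and $x\in\cl(b)$, then $x'\in\cl(b')$.
\item[F3.] If $x\notin\cl(b)$ and $x'\notin\cl(b')$, then $\tp(bx)=\tp(b'x')$.
\item[F4.] If $x\in\cl(b)$, then $\tp(bx)=\tp(b'x')$ for some $x'$.
\end{description}
We call $M$ \emph{geometric} if $\cl$ satisfies exchange. In that case we write
$a\perp_A C$ for $\dim(a/AC)=\dim(a/A)$, and we consider one more axiom.
\begin{description}
\item[E.] For every finite-dimensional closed set $G$ and every tuple $a$, there
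  is $a'$ with $\tp(a'/G)=\tp(a/G)$ and $a'\perp_G a$.
\end{description}
\end{defn}

By F1 and F3, the value of a term lies in the closure of its arguments, so
closed sets are substructures. By induction on length, $M$ realises only
countably many types of tuples.

\begin{defn}
$\K(M)$ is the class of $L$-structures $N$ such that:
\begin{enumerate}
\item the type of each tuple from $N$, including the empty tuple, is realised
  in $M$;
\item if $b\in N$ and $b'\in M$ have the same type and $x'\in M$, then
  $\tp(bx)=\tp(b'x')$ for some $x\in N$;
\item when $\cl$ is defined on $N$ by the same types as on $M$, and extended by
  finite character, finite sets have countable closure.
\end{enumerate}
\end{defn}

These conditions form a sentence of \Looq, where $Q$ is the quantifier ``for
uncountably many''. Each member of $\K(M)$ is a quasiminimal closure structure,
geometric if and only if $M$ is. Moreover F2--F4 hold when $b$ and $b'$ come
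from different members. So a finite partial embedding between members extends
to any further finite set. We refer to this as \emph{homogeneity}.

\begin{lemma}\label{basic}
Let $M$ be a quasiminimal closure structure.
\begin{enumerate}
\item[(a)] A finite partial embedding between countable members of $\K(M)$
  extends to an isomorphism.
\item[(b)] Let $U$ be a closed subset of a member of $\K(M)$, or the union of a
  chain of such structures under closed embeddings. If $U$ is not the closure
  of a finite set, then $U\in\K(M)$. In particular $\K(M)$ has a countable
  member.
\item[(c)] If $M$ is geometric, a bijection $f:B\to B'$ between countable
  independent subsets of members extends to an isomorphism $\cl(B)\to\cl(B')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from homogeneity by going back and forth. In (b), conditions 1
and 3 are clear. Condition 2 holds for $x'\in\cl(b')$ because $U$ contains the
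closure of $b$, and for other $x'$ by F3, since $U\ne\cl(b)$. For a countable
member, take the closure of a sequence with $x_n\notin\cl(x_0\dots x_{n-1})$.

For (c), call a finite partial embedding \emph{$f$-aligned} if its domain $X$
lies in $\cl(X\cap B)$ and it agrees with $f$ on $X\cap B$. An aligned map can
be extended to one having any given point of $\cl(B)$ in its domain, or of
$\cl(B')$ in its image. To do so, add finitely many pairs $(x,f(x))$ by F3, and
then use F4. Now go back and forth.
\end{proof}

\section{From finite to infinite dimension}

In this section $M$ is geometric, and we work in any member of $\K(M)$. Given a
tuple $a$ and finite sets $A\subs D$, there is a realisation $a'$ of $\tp(a/A)$
with $a'\perp_A D$. Indeed, by F3 we may send a basis of $a$ over $A$ to a
tuple independent over $D$, and then apply homogeneity.

\begin{defn}
Let $A$ be finite, and let $a,a'$ have the same type over $A$. Write
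$a\sim_n a'$ if $a$ and $a'$ have the same type over $\cl(Ab)$, where $b$ is an
$n$-tuple independent over $Aaa'$. We say that $a$ and $a'$ are \emph{parallel}
over $A$ if $a\sim_n a'$ for every $n$.
\end{defn}

\begin{lemma}\label{invariance}
Whether $a\sim_n a'$ holds depends only on $\tp(Aaa')$, and not on $b$ or on the
ambient member of $\K(M)$. Each $\sim_n$ is an equivalence relation.
\end{lemma}
\begin{proof}
By F3, $\tp(Aaa')$ determines $\tp(Aaa'b)$. By homogeneity and F2, this
determines the set of types $\tp(Aaa'bc)$ for tuples $c$ from $\cl(Ab)$, and
hence whether $a\sim_n a'$. For transitivity, choose $b$ independent over $A$
and all three tuples.
\end{proof}

Axiom E says that for all $A$ and $a$ there is $a'\sim_0 a$ with
$a'\perp_A a$. So if it holds in $M$, it holds in every member of $\K(M)$.

\begin{lemma}[Parallel pairs]\label{pairs}
Assume E. For every finite set $A$ and tuple $a$, there is $a'$ parallel to $a$
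over $A$ with $a'\perp_A a$.
\end{lemma}
\begin{proof}
Let $k=\dim(a/A)$. For each $n$, choose an $n$-tuple $b_n$ independent over
$Aa$, and put $G_n=\cl(Ab_n)$. By E there is $a_n$ with
$\tp(a_n/G_n)=\tp(a/G_n)$ and $a_n\perp_{G_n}a$. Then $\dim(aa_n/G_n)=2k$. Hence
$a_n\perp_A a$, and $b_n$ is independent over $Aaa_n$. So $a\sim_n a_n$.

We show that the single tuple $a_k$ serves for every $n$. Let $c$ be a basis of
$a_n$ over $A$. Both $c$ and $b_k$ are $k$-tuples independent over $Aa$, so they
have the same type over $Aa$. By homogeneity there is $a^*$ with
\[\tp(a^*b_k/Aa)=\tp(a_nc/Aa).\]
Then $a^*$ lies in $G_k$, and $a\sim_n a^*$ by lemma~\ref{invariance}. Since $a$
and $a_k$ have the same type over $G_k$, we have $\tp(Aaa^*)=\tp(Aa_ka^*)$, and
so $a_k\sim_n a^*$ as well. By transitivity, $a\sim_n a_k$.
\end{proof}

A type over a finite set $C$ is \emph{stationary} if, for every finite
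$D\supseteq C$, all its realisations which are independent from $D$ over $C$
have the same type over $D$. By homogeneity, whether $\tp(a/C)$ is stationary
depends only on $\tp(Ca)$.

\begin{lemma}\label{stationary}
If $a,a'$ are parallel over $A$ and $a\perp_A a'$, then $\tp(a/Aa')$ is
stationary.
\end{lemma}
\begin{proof}
Let $k=\dim(a/A)$, let $D\supseteq Aa'$ be finite, and let $a_1,a_2$ realise
$\tp(a/Aa')$, each independent from $D$ over $Aa'$. Choose a third realisation
$a_3$ independent from $Da_1a_2$ over $Aa'$. All three are parallel to $a'$, and
hence to each other.

For $i=1,2$ we have $\dim(a_ia_3/D)=2k$, so $a_ia_3\perp_A D$. Thus a basis $b$
of $D$ over $A$ is independent over $Aa_ia_3$. As $D\subs\cl(Ab)$, parallelism
gives $\tp(a_i/D)=\tp(a_3/D)$.
\end{proof}

\begin{prop}[Homogeneity in infinite dimension]\label{homogeneity}
Assume E. Then II.2 holds for every isomorphism $g:G\to G'$ between
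infinite-dimensional closed subsets of members $N,N'$ of $\K(M)$.
\end{prop}
\begin{proof}
First we show that for every tuple $a$ in $N$ there is a finite $C\subs G$ such
that $a\perp_C G$ and $\tp(a/C)$ is stationary. Choose a finite $A\subs G$ with
$a\perp_A G$. By the last two lemmas, there is $a'\perp_A a$ with $\tp(a/Aa')$
stationary. Let $b'$ be a basis of $a'$ over $A$, and let $b$ be a tuple from
$G$ of the same length, independent over $A$. Both are independent over $Aa$, so
there is $a''$ with $\tp(a''b/Aa)=\tp(a'b'/Aa)$. Then $a''$ lies in
$\cl(Ab)\subs G$, and $C=Aa''$ is as required.

Now let $g\cup\{c\mapsto c'\}$ be a partial embedding, let $y\in\cl(Gc)$, and
choose $C$ as above for the tuple $a=cy$. Since $a\perp_C G$, we have
$y\in\cl(Cc)$. By homogeneity, choose $y'$ with $\tp(Ccy)=\tp(g(C)c'y')$.

Given a finite $D$ with $C\subs D\subs G$, choose $a^*$ in $N$ with
$\tp(Da^*)=\tp(g(D)c'y')$. Then $a^*$ realises $\tp(a/C)$, and
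\[\dim(a^*/D)=\dim(c'/g(D))=\dim(c/D)=\dim(a/C).\]
By stationarity, $\tp(a^*/D)=\tp(a/D)$. As $D$ was arbitrary,
$g\cup\{cy\mapsto c'y'\}$ is a partial embedding.
\end{proof}

\section{Categoricity}

We use the known categoricity theorem in the following form. With axiom III
added, it is \cite[theorems~3.3 and~4.2]{Kirby}. The instances of III needed in
the proof follow from I and II by \cite[proposition~6.2]{BHHKK}; see also
\cite[theorem~2.3]{BHHKK} and \cite[section~4]{Haykazyan}.

\begin{fact}\label{known}
A class satisfying I, II and IV has exactly one member of each dimension, up to
isomorphism. Every bijection between bases of two members extends to an
isomorphism.
\end{fact}

\begin{theorem}[Categoricity]\label{categoricity}
Let $M$ be a geometric quasiminimal closure structure satisfying E. Then $\K(M)$
has exactly one member of each infinite dimension, up to isomorphism, and every
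bijection between bases of two members extends to an isomorphism.
\end{theorem}
\begin{proof}
Let $H$ be a countable member of $\K(M)$. Let $\Cat_H$ be the class of members
$N$ of $\K(M)$ together with a closed embedding $j:H\to N$, which we regard as
an interpretation of new constants. Give $(N,j)$ the closure operator
$X\mapsto\cl(X\cup j(H))$. A map $f$ is a partial embedding from $(N,j)$ to
$(N',j')$ exactly when $f\cup j'j^{-1}$ is a partial $L$-embedding.

The closed sets of $(N,j)$ all contain $j(H)$, so they have infinite dimension in
the original sense. Hence $\Cat_H$ satisfies I and is closed under unions of
chains, by F2 and lemma~\ref{basic}(b). Axiom II.1 follows from F3. Axiom II.2
is proposition~\ref{homogeneity}, applied to $j'j^{-1}$ in the case of the empty
map. Finally, by lemma~\ref{basic}(c), $H$ is isomorphic to a closed subset of
itself of infinite codimension, so $\Cat_H$ has an infinite-dimensional member.

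Thus fact~\ref{known} applies to $\Cat_H$. Taking reducts gives members of
$\K(M)$ of all infinite dimensions. Given a bijection $f:B\to B'$ between bases
of members $N$ and $N'$, choose a countably infinite $B_0\subs B$ and take
$H=\cl(B_0)$. Extend $f\rest B_0$ to a closed embedding $H\to N'$ by
lemma~\ref{basic}(c). This makes $N$ and $N'$ members of $\Cat_H$, with bases
$B\minus B_0$ and $f(B\minus B_0)$, and fact~\ref{known} gives the isomorphism.
\end{proof}

\begin{theorem}[Finite-dimensional models suffice]\label{finite}
Let $\Cat$ satisfy I and \IIf, and have members of arbitrarily large finite
dimension. Then there is a unique class $\Cat'\supseteq\Cat$ satisfying I, II
and IV. It has exactly one model of each dimension, and it is the class of
models of a sentence of \Looq.
\end{theorem}
\begin{proof}
Going back and forth with II.2 over the empty map, every finite partial
embedding between members of $\Cat$ extends to an isomorphism between the
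closures of its domain and image. Together with II.1, this shows that F2--F4
hold for tuples from any two members. It follows that a bijection between finite
independent sets extends to an isomorphism of their closures.

So $\Cat$ has a unique member $H_n$ of each finite dimension $n$, and we can
arrange these in a chain of closed embeddings. The union $M$ of the chain is a
geometric quasiminimal closure structure. Let $\Cat'$ be the class of closed
subsets of members of $\K(M)$. By lemma~\ref{basic}, it consists of $\K(M)$ and
the copies of the $H_n$. Any infinite-dimensional member of $\Cat$ lies in
$\K(M)$, by F2--F4 applied between it and the $H_n$. Hence $\Cat\subs\Cat'$.

The class $\Cat'$ satisfies I, II.1 and IV, by F2, F3 and
lemma~\ref{basic}(b). An instance of II.2 with $G$ empty or finite-dimensional
takes place in two finite-dimensional closed sets. These belong to $\Cat$, so
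the instance holds.

Next we check E. Let $G\subs M$ be closed and finite-dimensional, let $b$ be a
basis of a tuple $a$ over $G$, and let $b'$ be a tuple of the same length,
independent over $Ga$. By F3, $\mathrm{id}_G\cup\{b\mapsto b'\}$ is a partial
embedding. By the case of II.2 just proved it extends to $a$, and the image of
$a$ is the required $a'$. Proposition~\ref{homogeneity} now gives the remaining
instances of II.2.

By fact~\ref{known}, $\Cat'$ has one model of each dimension. It is defined by
the disjunction of the sentence for $\K(M)$ and the Scott sentences of the
$H_n$. If $\Cat''\supseteq\Cat$ also satisfies I, II and IV, the argument above
applied to $\Cat''$ with the same chain gives $\Cat''\subs\Cat'$. As $\Cat''$
has a model of every dimension, the two classes are equal.
\end{proof}

\section{Existence of models}\label{existence section}

Models of size up to the continuum exist even without E. The construction
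follows that of Baldwin and Laskowski for pseudo-minimal atomic classes
\cite{BL}. We give it in full because closures must be kept countable.

\begin{theorem}[Existence up to the continuum]\label{existence}
If $M$ is a geometric quasiminimal closure structure, then $\K(M)$ has members
of every infinite dimension $\lambda\le\cont$.
\end{theorem}
\begin{proof}
By lemma~\ref{basic}(b) it is enough to treat $\lambda=\cont$. Choose finite
partitions $T_n$ of $2^\omega$ into nonempty clopen cells, such that $T_0$ has
one cell, $T_{n+1}$ comes from $T_n$ by cutting one cell $t_n$ into two cells
$t_n^0,t_n^1$, and any two points are eventually separated. List as
$(r_i)_{i<\omega}$ the types $\tp(cy)$ realised in $M$ with $y\in\cl(c)$.

We construct finite sets $A_n\subs M$ with bases $(x_t)_{t\in T_n}$, starting
from a single point outside $\cl(\emptyset)$. Given $A_n$, choose a finite set
$A_n^+$ with $A_n\subs A_n^+\subs\cl(A_n)$ and the following property: if
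$i\le n$ and a tuple $c$ from $A_n$ extends in $M$ to a realisation $cy$ of
$r_i$, then it does so in $A_n^+$. Put
\[Z_n=A_n^+\cap\cl(x_t:t\in T_n,\ t\ne t_n),\]
and choose $x'\notin\cl(A_n)$. By F3 and homogeneity there is a partial
embedding $e_n$ with domain $A_n^+$ which fixes $Z_n$ pointwise and sends
$x_{t_n}$ to $x'$. Let
\[A_{n+1}=A_n^+\cup e_n(A_n^+),\qquad x_{t_n^0}=x_{t_n},\qquad x_{t_n^1}=x'.\]

For a finite $Y\subs2^\omega$ whose points are separated by $T_n$, put
\[A_n[Y]=A_n\cap\cl(x_t: t\in T_n,\ t\cap Y\ne\emptyset).\]
Map $A_n[Y]$ into $A_{n+1}[Y]$ by $e_n$ if $Y$ meets $t_n^1$, and by inclusion
otherwise. These maps commute with the inclusions $A_n[Y]\subs A_n[Y']$ for
$Y\subs Y'$. The only case to check is where $Y'$ meets $t_n^1$ and $Y$ does
not. Then $Y$ misses $t_n$, so $A_n[Y]\subs Z_n$, on which $e_n$ is the
identity.

We therefore have a directed system of finite sets and partial embeddings. Let
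$N$ be its limit, a set in which every tuple is coherently assigned a type
realised in $M$. For fixed $Y$, the limit of the $A_n[Y]$ is a countable subset
$N_Y$ of $N$. For each $\eta\in2^\omega$, the points $x_t$ with $\eta\in t$
determine an element $x_\eta$ of $N$, and the $x_\eta$ are independent.

An element of $N$ in the closure of $\{x_\eta:\eta\in Y\}$ is represented in
some $A_n[Y']$ with $Y'\supseteq Y$, and its representative then lies in
$A_n[Y]$. Hence this closure is $N_Y$. So finite sets have countable closure,
and the $x_\eta$ form a basis.

It remains to check condition 2 in the definition of $\K(M)$, which also shows
that $N$ is closed under the function symbols. Let $c$ be a tuple from $N_Y$.
The generic extension of its type is realised by any $x_\eta$ with
$\eta\notin Y$. If $r_i$ extends $\tp(c)$, represent $c$ in $A_n[Y]$ with
$n\ge i$ and take a witness $y\in A_n^+$. Apply $e_n$ or the identity to $cy$,
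according as $Y$ meets $t_n^1$ or not. This gives a witness in $A_{n+1}[Y]$.
\end{proof}

\section{The number of models}

Let $I(\lambda)$ be the number of isomorphism types of members of $\K(M)$ of
cardinality $\lambda$. In the geometric case, the cardinality of an uncountable
member equals its dimension.

\begin{prop}\label{many}
Suppose that $M$ is geometric and E fails. If $\K(M)$ has a member of
uncountable cardinality $\lambda$, then $\lambda\le\cont$. If also
$2^\lambda>\cont$, then $I(\lambda)=2^\lambda$.
\end{prop}
\begin{proof}
Let $N$ be such a member. Axiom E fails in $N$, say for $a$ and $G=\cl(A)$ with
$A$ finite. Let $p=\tp(a/A)$ and $k=\dim(a/A)$. Then $k\ge1$, since otherwise
$a'=a$ would do. By homogeneity and lemma~\ref{invariance}, no two realisations
of $p$ which are independent over $A$ have the same type over $G$.

Divide a basis of $N$ over $A$ into $k$-tuples $b_i$, for $i<\lambda$. Choose
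$a_i$ realising $p$ with $\cl(Aa_i)=\cl(Ab_i)$. For $S\subs\lambda$, let $N_S$
be the closure of $A$ and the $b_i$ with $i\in S$. If $i\notin S$, every tuple
from $N_S$ is independent from $a_i$ over $A$. Therefore
\[\tp(a_i/G)\text{ is realised in }N_S\iff i\in S.\]
In particular these $\lambda$ types over the countable set $G$ are distinct, so
$\lambda\le\cont$.

The $N_S$ with $|S|=\lambda$ are $2^\lambda$ members of $\K(M)$ of cardinality
$\lambda$, no two of them isomorphic over $G$. A structure of cardinality
$\lambda$ admits at most $\lambda^{\aleph_0}=\cont$ embeddings of $G$, so it is
isomorphic to at most $\cont$ of the $N_S$. If $2^\lambda>\cont$, there must be
$2^\lambda$ isomorphism types among them.
\end{proof}

For completeness we treat the failure of exchange. The order which appears is
familiar from \cite{PT} and \cite[section~2]{Vasey}, and coding stationary sets
by such an asymmetry is a classical method; compare \cite{Sh48}.

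\begin{prop}\label{order}
If $M$ is not geometric, then $I(\aleph_1)=2^{\aleph_1}$, and $I(\lambda)=0$ for
$\lambda>\aleph_1$.
\end{prop}
\begin{proof}
There are a finite set $A$ and points $x_0\notin\cl(A)$ and
$y_0\notin\cl(Ax_0)$ with $x_0\in\cl(Ay_0)$. Every member $N$ contains a copy of
$A$, which we also call $A$. On $N\minus\cl(A)$, put $x\le y$ if $x\in\cl(Ay)$.

By F3, every pair $xy$ with $y\not\le x$ has the same type over $A$ as
$x_0y_0$. So $\le$ is a total preorder. The associated linear order has no last
element, by F1, and so is dense, by homogeneity. Every point has only countably
many predecessors, so $|N|\le\aleph_1$.

Suppose that $N$ is countable. Let $J$ be a nonempty proper initial segment with
no greatest element. Then $\cl(A)\cup J$ is closed and is not the closure of a
finite set, so it is isomorphic to $N$ over $A$, by lemma~\ref{basic}. We may
choose $J$ so that its complement has a least element, or so that it has none.
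Hence every countable member containing $A$ has countable proper closed
extensions of both kinds.

For $S\subs\omega_1$, build a continuous chain $(N_\alpha)_{\alpha<\omega_1}$ of
such extensions, in which $N_{\alpha+1}\minus N_\alpha$ has a least element
exactly when $\alpha\in S$. The union $N^S$ is in $\K(M)$, and
$N^S\minus N_\alpha$ has a least element exactly when $\alpha\in S$. An
isomorphism $N^S\to N^{S'}$ over $A$ matches the two chains on a club, so $S$
and $S'$ agree on a club. This gives $2^{\aleph_1}$ isomorphism types over $A$.
Each model contains only $\aleph_1$ copies of $A$, so
$I(\aleph_1)=2^{\aleph_1}$.
\end{proof}

Theorems~\ref{categoricity} and~\ref{existence} and the last two propositions
combine as follows.

\begin{theorem}[Number of models]\label{spectrum}
Let $M$ be a quasiminimal closure structure and $\lambda$ an uncountable
cardinal.
\begin{enumerate}
\item If $M$ is geometric and satisfies E, then $I(\lambda)=1$.
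\item If $M$ is geometric and E fails, then $I(\lambda)=2^\lambda$ when
  $\lambda\le\cont<2^\lambda$. Also $1\le I(\lambda)\le\cont$ when
  $2^\lambda=\cont$, and $I(\lambda)=0$ when $\lambda>\cont$.
\item If $M$ is not geometric, then $I(\aleph_1)=2^{\aleph_1}$, and
  $I(\lambda)=0$ when $\lambda>\aleph_1$. \qed
\end{enumerate}
\end{theorem}

\begin{cor}[Criterion for categoricity]\label{morley}
For a quasiminimal closure structure $M$, the following are equivalent.
\begin{enumerate}
\item $M$ is geometric and satisfies E.
\item $\K(M)$ is categorical in every uncountable cardinal.
\item $\K(M)$ is categorical in $\cont$.
\item $0<I(\lambda)<2^\lambda$ for some $\lambda$ with $2^\lambda>\cont$.
\end{enumerate}
If $2^{\aleph_0}<2^{\aleph_1}$, they are also equivalent to categoricity in any
one uncountable cardinal. \qed
\end{cor}

These results apply to structures given without a closure operator. Kirby
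\cite[section~1]{KirbySurvey} asks what behaviours are possible for quasiminimal
structures which need not be excellent. The next statement describes the numbers
of models for those which are quasiminimal in the sense of automorphisms.

\begin{cor}\label{structures}
Let $N$ be an uncountable $L$-structure such that $\Aut(N/A)$ has a cocountable
orbit for every finite $A$. Then the numbers of models of the \Looq-theory of
$N$ are as in one of the three cases of theorem~\ref{spectrum}. In particular,
if $|N|=\cont$ and some \Looq-sentence true in $N$ has fewer than $2^{\cont}$
models of that size, then the theory is categorical in every uncountable
cardinal.
\end{cor}
\begin{proof}
By induction on length, there are countably many orbits on tuples. So $N$
realises countably many \Looq-types, and each is defined in $N$ by one formula.
Let $M$ be the expansion of $N$ by predicates for these formulas.

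Over a finite set $A$, exactly one $1$-type has a cocountable set of
realisations. Let $\cl(A)$ be the complement of that set, and extend $\cl$ by
finite character. Thus $\cl(A)$ is the union of the countable $A$-definable
sets. If $c$ is a tuple from $\cl(A)$ and $x\in\cl(Ac)$, then $\tp(cx/A)$ has
countably many realisations, so $x\in\cl(A)$. Hence $\cl$ is a closure operator.
Axiom F1 is clear, and F2--F4 hold because the \Looq-type of $b$ says which
types over $b$ are realised and which one is realised uncountably often.

In every uncountable member of $\K(M)$, the generic type is the only $1$-type
over a finite set with uncountably many realisations. By induction on formulas,
tuples of the same quantifier-free type in uncountable members satisfy the same
\Looq-formulas. Since $\K(M)$ is \Looq-definable, its uncountable members are
exactly the definitional expansions of the models of the theory of $N$.
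\end{proof}

\section{Examples}

The first example shows that theorem~\ref{categoricity} applies to structures
which do not satisfy axiom II.

\begin{example}[E is weaker than II]
Let $P$ be a countably infinite set and $\Delta$ its group of finitary
permutations. Let $V$ be the $\mathbb{F}_2$-vector space with basis
$(v_\delta)_{\delta\in\Delta}$, on which $\Delta$ acts by left multiplication of
indices. Let $M=P\sqcup(\omega\times V)$, and call the sets $\{i\}\times V$
blocks. Let $\Gamma$ be the group generated by the translations of individual
blocks, the permutations of $\omega$, and $\Delta$ acting on $P$ and on all the
blocks at once. Name each $\Gamma$-orbit on tuples by a relation, and let
$\cl(X)$ be the union of $P$ and the blocks meeting $X$.

Axioms F1, F2 and F4 are clear. Axioms F3 and E are witnessed by moving the
blocks outside the given closed set. However, II.2 fails. Every permutation $g$
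of $P=\cl(\emptyset)$ is a partial embedding, and remains so when extended to
fix $x=(0,0)$. An element of $\Gamma$ which fixes $x$ and acts on $P$ as
$\delta$ sends $y=(0,v_1)$ to $(0,v_\delta)$. So the map extends to $y$ only if
$g\in\Delta$.
\end{example}

The next shows that theorem~\ref{finite} needs models of unbounded dimension. It
also gives examples for \cite[section~6, question~4]{Kirby}.

\begin{example}[Classes which stop at dimension $n$]
Let $n\ge3$, and let $W$ be the union of $n$ blocks $W_1,\dots,W_n$ of size $3$.
Let $\Gamma$ consist of the elements of $S_3\wr S_n$ whose $n$ components in
$S_3$ have signs with product $1$. Name the $\Gamma$-orbits on tuples, take the
unions of blocks as closed sets, and let $\Cat$ consist of the copies of the
closed sets.

Partial embeddings are restrictions of elements of $\Gamma$, which gives I and
II.2. Axiom II.1 holds because the sign can be corrected by a transposition in
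the block of $x'$ which fixes $x'$. Axiom III is trivial for finite structures.
So $\Cat$ is a quasiminimal excellent class.

No class containing $\Cat$ and satisfying I and \IIf\ has a model of dimension
$n+1$. To see this, note that an ordered pair of distinct points of a block
orients it cyclically. A choice of such a pair in each block of $W$ has a sign,
the product of the signs of these orientations. This sign is $\Gamma$-invariant,
so it is determined by the type of the chosen tuple.

Suppose that $H$ is a model of dimension $n+1$. Its $n$-dimensional closed
subsets are copies of $W$, so we may take $W$ to be closed in $H$. Choose
$x\notin W$, put $W_0=\cl(x)$, and choose a pair $o_j$ in each $W_j$. For
$i=n-1,n$, let $s_i$ be the sign of $(o_0,\dots,o_{n-2},o_i)$. The product
$s_{n-1}s_n$ does not depend on $o_0,\dots,o_{n-2}$, and it changes when the
orientation of $o_n$ is reversed.

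Let $g\in\Gamma$ act by transpositions on $W_1$ and $W_n$, and trivially
elsewhere. By \IIf, $g$ extends to a partial embedding which maps $W_0$ to
itself. This map changes $s_{n-1}s_n$, which is impossible.
\end{example}

The third example is a quasiminimal version of Shelah's
\cite[section~6]{Sh88}, which is explained in \cite[chapter~17]{Baldwin}. It
shows that the condition $2^\lambda>\cont$ is needed in
corollary~\ref{morley}.

\begin{example}[Categoricity below the continuum]\label{martin}
Consider finite structures with a unary predicate $P$, an equivalence relation
on the complement of $P$, and a relation $R(z,x,y)$ which can hold only if
$z\in P$ and $x,y$ are distinct and equivalent. Let $M$ be their Fra\"iss\'e
limit, and let $\cl(X)$ be the union of $P$ and the equivalence classes meeting
$X$. Then $M$ is a geometric quasiminimal closure structure. Two pairs of
distinct equivalent points, taken from different classes, never have the same
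type over $P$. So E fails.

Under Martin's axiom, $\K(M)$ is nevertheless categorical in every uncountable
$\lambda<\cont$. Let $f:B\to B'$ be a bijection between bases of two members of
size $\lambda$, and order the $f$-aligned maps by extension. By the proof of
lemma~\ref{basic}(c), the maps with a given point in their domain, or in their
image, are dense.

Among uncountably many aligned maps, there are uncountably many whose domains
meet $B$ in a $\Delta$-system, say with root $B_0$. Two of these have the same
restriction to the countable set $\cl(B_0)\supseteq P$. Outside that set their
domains lie in different equivalence classes, as do their images, so their union
is an aligned map. Thus the order is ccc, and Martin's axiom gives an
isomorphism.
\end{example}

The last two examples share a construction. Fix $n\ge1$. A \emph{hypergraph} is
a set with a collection of \emph{edges}, each a tuple of at least $n+2$ distinct
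points. For finite $X$, let $\delta(X)$ be $|X|$ minus the number of edges in
$X$. A finite subset is \emph{strong} if no finite superset has smaller
$\delta$. Let $\mathcal{H}_n$ be the class of finite hypergraphs in which every
subset $Y$ satisfies
\begin{itemize}
\item $\delta(Y)\ge\min(|Y|,n+1)$, and
\item $\delta(Y)\ge m-1$ if $Y$ contains an edge of length $m$.
\end{itemize}
This class is closed under free amalgamation over a set strong in both sides.
Indeed, if a subset $Y$ of the amalgam meets the sides in $Y_1$ and $Y_2$, then
$\delta(Y)\ge\delta(Y_1),\delta(Y_2)$ by submodularity. If both of these values
are at most $n$, then $Y$ has no edges and $\delta(Y)=|Y|$.

In each example the hypergraphs will carry a \emph{decoration} of their edges. A
finite hypergraph will have countably many decorations, and decorations of two
sides which agree on the common part will extend to the free amalgam. The
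standard construction \cite{Hrushovski,BS} then gives a countable generic
structure $M$ with these properties.
\begin{itemize}
\item Isomorphisms between finite strong subsets extend to automorphisms.
\item If $X$ is strong both in $M$ and in a decorated member $X'$ of
  $\mathcal{H}_n$, then $X'$ embeds over $X$ as a strong subset of $M$.
\item The function $\dim X=\min\{\delta(Y):Y\supseteq X\text{ finite}\}$ is the
  dimension function of a pregeometry. A finite set $X$ is strong exactly when
  $\delta(X)=\dim X$.
\item Every finite set has a least finite strong superset, which lies in its
  closure. So the intersection of a finite strong set with a closed set is
  strong.
\end{itemize}
Name the orbits of $\Aut(M)$ on tuples. Then $M$ is a geometric quasiminimal
closure structure. For F1, edgeless sets of any size embed strongly. For F3, if
$X$ is strong and $x\notin\cl(X)$, then $Xx$ is strong and has no edge through
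$x$, so its isomorphism type over $X$ is determined.

\begin{example}[No bounded dimension suffices]
Decorate a hypergraph in $\mathcal{H}_n$ with an arbitrary graph on its set of
edges. Any $n+1$ points of $M$ are independent, so closed sets of dimension at
most $n$ are finite. Thus II and E hold over all of them.

Let $A$ be a set of $n+1$ points, and let $a,a'$ be distinct edges. Extend a
finite strong set containing $Aaa'$ by one point $z$ and one edge with points
$Az$, adjacent to $a$ but not to $a'$. Embedding this extension in $M$ shows
that $a$ and $a'$ have different types over $\cl(A)$. Taking an edge $a$ not
contained in $\cl(A)$, we see that E fails. So $\K(M)$ has $2^{\cont}$ models of
size continuum.
\end{example}

\begin{example}[Excellence over arbitrary crowns]\label{crowns}
There is a quasiminimal excellent class with models of every finite dimension,
whose union does not satisfy axiom III.

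Take $n=1$, and let $R$ be the $\mathbb{F}_2$-vector space with basis
$(\epsilon_m)_{m\ge4}$. A \emph{colouring} gives each edge of length $3$ a value
in $R$, and each longer edge a value in $\mathbb{F}_2$. A function $u:X\to R$
defines a colouring $\partial u$ of $X$. Its value on an edge $(x,y,z)$ is
$u(x)+u(y)$. Its value on an edge of length $m\ge4$ with first entry $x$ is the
coordinate $u(x)_m$. A decoration is a colouring modulo the colourings
$\partial u$. Decorations amalgamate, since a function $u$ on the common part
can be extended by zero.

Let $C=\bigcup_{i=1}^r\cl(B_i)$ be a crown in $M$ with $B=\bigcup B_i$ finite.
Call $D$ \emph{full} if $D=Y\cap C$ for a finite strong $Y\supseteq B$. Every
finite subset of $C$ lies in a full set.

\medskip\noindent\emph{Claim 1. A full set $D$ is strong, $\delta(D)=|B|$, and
each edge in $D$ lies in some $\cl(B_i)$.}

For nonempty $s\subs\{1,\dots,r\}$ put $B_s=\bigcap_{i\in s}B_i$. As $B$ is
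independent, $\bigcap_{i\in s}(Y\cap\cl(B_i))=Y\cap\cl(B_s)$. This set is
strong, so its $\delta$ is $|B_s|$. By inclusion and exclusion, $|D|$ minus the
number of edges of $D$ lying in some $\cl(B_i)$ equals
$\sum_s(-1)^{|s|+1}|B_s|=|B|$. Since $\delta(D)\ge\dim D=|B|$, the claim
follows.

\medskip\noindent\emph{Claim 2. For every tuple $a$ there is a finite
$C_0\subs C$ such that $\tp(a/C_0)$ determines $\tp(a/C)$.}

Let $X\supseteq aB$ be finite and strong, and put $C_1=X\cap C$. For finite $D$
with $C_1\subs D\subs C$, let $U(D)$ be the set of restrictions to $C_1$ of the
functions $u:D\to R$ with $\partial u=0$. Form a graph on $D$ by joining the
first two entries of each edge of length $3$. Then $\partial u=0$ says that $u$
is constant on each component, and that its $m$th coordinate vanishes on any
component containing the first entry of an edge of length $m\ge4$.

Only lengths $m\le|B|+1$ occur in $C$. So $U(D)$ takes finitely many values, and
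it decreases as $D$ grows. Choose a full $C_0\supseteq C_1$ with $U(D)=U(C_0)$
for all $D\supseteq C_0$.

Let $\sigma\in\Aut(M/C_0)$ and let $D\supseteq C_0$ be full. Since $\sigma$
fixes $B$ pointwise it preserves $C$, so $X$ and $\sigma X$ both meet $D$ in
$C_1$. By claim~1,
\[\delta(XD)\le\delta(X)+\delta(D)-\delta(C_1)=\delta(X)=\dim X.\]
So equality holds, $XD$ is strong, and each of its edges lies in $X$ or in $D$.
The same is true for $\sigma X$. Hence $\tau=\sigma\rest X\cup\mathrm{id}_D$ is
an isomorphism of hypergraphs between strong sets.

Let $\chi$ be a colouring which represents the decoration of
$X\cup\sigma X\cup D$. On $XC_0$ we have $\chi\circ\sigma-\chi=\partial u$ for
some $u$, and $\partial u$ vanishes on $C_0$. So $u\rest C_1$ extends to a
function $u'$ on $D$ with $\partial u'=0$. Then
$\chi\circ\tau-\chi=\partial(u\rest X\cup u')$. Thus $\tau$ preserves the
decoration, and $\tp(\sigma a/D)=\tp(a/D)$. This proves the claim.

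\medskip
Let $\Cat$ be the class of copies of finite-dimensional closed subsets of $M$.
It satisfies I and II.1, and II.2 over the empty map. With $C$, $a$ and $C_0$ as
in claim~2, suppose that $g$ is a partial embedding on $C$ and that
$g\rest C_0\cup\{a\mapsto a'\}$ is a partial embedding. For finite $D$ with
$C_0\subs D\subs C$, extend $g\rest D$ to an automorphism $\rho$ and apply
claim~2 to $\rho^{-1}a'$. This shows that $g\cup\{a\mapsto a'\}$ is a partial
embedding. So $\Cat$ satisfies III, and the case $r=1$ with homogeneity gives
the rest of II.2. The union of a chain of the finite-dimensional models, one of
each dimension, is isomorphic to $M$.

Now let $B_1,B_2$ be disjoint infinite subsets of a basis of $M$, and let
$C=\cl(B_1)\cup\cl(B_2)$. The two closed sets are disjoint, and by claim~1 every
edge in $C$ lies in one of them. Choose $x\in B_1$, $y\in B_2$ and an edge
$(x,y,z)$. Then $z\in\cl(C)\minus C$. We show that $\tp(z/C)$ is not determined
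over any finite $C_0\subs C$.

By claim~1, every finite subset of $C$ lies in a finite strong subset of $C$. So
we may assume that $C_0$ is strong and contains $x$ and $y$. Take $m>|C_0|+3$.
Adding a last point to $x$ and $m-2$ other points of $B_1$ gives an edge $e_1$
of length $m$ in $\cl(B_1)$ with first entry $x$. Choose $e_2$ in $\cl(B_2)$
with first entry $y$ in the same way. Let $D\subs C$ be finite and strong, and
contain $C_0e_1e_2$. Then $(x,y,z)$ is the only edge of $Dz$ through $z$, and
$Dz$ and $C_0z$ are strong.

Alter the decoration of $Dz$ by adding $\epsilon_m$ to the colour of $(x,y,z)$.
Embed the result strongly in $M$ over $D$, and let $z'$ be the image of $z$. The
sum
\[\chi(x,y,z)_m+\chi(e_1)+\chi(e_2)\]
does not depend on the representative colouring $\chi$, and it differs for $z$
and $z'$. So $\tp(z/C)\ne\tp(z'/C)$.

On $C_0z$, however, the alteration equals $\partial u$, where $u$ is
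$\epsilon_m$ on $C_0\cap\cl(B_1)$ and zero elsewhere. This is because $C_0$
contains no edge of length $m$. Hence the strong sets $C_0z$ and $C_0z'$ are
isomorphic over $C_0$, and $\tp(z/C_0)=\tp(z'/C_0)$. So axiom III fails in $M$.
\end{example}

Applied to this class, theorem~\ref{finite} produces an uncountably categorical
class satisfying I, II and IV but not III. This is an example of the kind asked
for in \cite[section~6, question~1]{Kirby}. It is consistent with \cite{BHHKK},
where excellence is proved for crowns of the form $\bigcup_i\cl(B\minus\{b_i\})$
with $B$ infinite, and it shows that some such restriction is necessary.

\section{Questions}
The following are not settled here.
\begin{enumerate}
\item When E fails and $2^\lambda=\cont$, theorem~\ref{spectrum} gives only
  bounds on $I(\lambda)$. For which $M$ does Martin's axiom give $I(\lambda)=1$,
  as in example~\ref{martin}?
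\item Which classes satisfying I and II, with models of bounded finite
  dimension, are contained in uncountably categorical classes satisfying the
  same axioms?
\item For which patterns of finite and infinite intersections among the sets
  $B_i$ does axiom III follow from I, II and IV?
\end{enumerate}

\end{document}
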